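# Regularity and convergence of inverse mean curvature flow without star-shapedness or symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wei proved that inverse mean curvature flow (IMCF) of a star-shaped, strictly mean convex hypersurface in Schwarzschild space becomes round at some exponential rate. We show that the weak flow of an arbitrary closed hypersurface, in any dimension and in any manifold with asymptotically conical or asymptotically locally hyperbolic ends, is smooth after a finite time. It converges exponentially whenever the metric approaches its model at a power rate. In Schwarzschild space we find the optimal exponent and a limiting centre. The main tool is a local ε-regularity theorem for the weak flow, which also gives a general partial regularity theorem.

## 1. Introduction

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n\ge3$, and $k=n-1$. For a function with nonvanishing gradient put
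$$\mathcal E[\phi]=\operatorname{div}\frac{\nabla\phi}{|\nabla\phi|}-|\nabla\phi| .$$
The level sets of $\phi$ move by IMCF exactly when $\mathcal E[\phi]=0$. Following Huisken and Ilmanen [HI1], a locally Lipschitz function $u$ is a *weak solution* if
$$\int_K(|\nabla u|+u|\nabla u|)\le\int_K(|\nabla v|+v|\nabla u|)$$
for every locally Lipschitz $v$ that equals $u$ outside a compact set $K$.

### Previous results

Li and Wei [LW, Theorem 1.1] showed that a star-shaped, strictly mean convex hypersurface in Schwarzschild space flows smoothly for all time. The rescaled induced metrics converge exponentially to a round metric. The Weingarten map $h$ satisfies $|\frac{\lambda}{\lambda'}h-\mathrm{Id}|=O(e^{-\beta't})$ for an unspecified $\beta'>0$, where $\lambda$ is the area radius. Related results for star-shaped mean convex data in other warped products appear in [BHW, Sc1, Mu, Z].

For general initial data, the weak flow is known to be eventually smooth in the following settings:

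* Euclidean space (Huisken–Ilmanen [HI2]);
* asymptotically hyperbolic 3-manifolds with round conformal infinity, metric decay $O(e^{-3r})$ and a scalar curvature decay condition, for connected initial surfaces (Shi–Zhu [SZ], using the Hawking mass);
* $\mathbb H^n$ for $3\le n\le7$ (Harvie [Ha]);
* asymptotically flat manifolds (Harvie–Wang [HW]).

The leading asymptotics of $u$ on asymptotically conical manifolds were studied in [BFM]. For general weak solutions, the level sets are $C^{1,\alpha}$ away from a small singular set [HI1], and there is an interior gradient bound [CL].

### New results

Consider an end $(\rho_0,\infty)\times N$, where $(N^k,\sigma)$ is any closed connected Riemannian manifold. For $\mu\in\{0,1\}$ set
$$\hat g=d\rho^2+e^{2\mu\rho}\sigma,\qquad \ell=e^{(1-\mu)\rho},\qquad 
\operatorname{err}(\rho)=\sup_{\{\rho\}\times N}\sum_{i=0}^2|\hat\nabla^i(\ell^{-2}g-\hat g)|_{\hat g}.$$
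The end is *conical* if $\mu=0$ and $\operatorname{err}\to0$. Its model is then $dr^2+r^2\sigma$ with $r=e^\rho$. The end is *hyperbolic* if $\mu=1$ and $\operatorname{err}=O(e^{-\tau\rho})$ for some $\tau>0$.

Asymptotically flat ends are conical. All Kottler ends are hyperbolic, whatever the cross-section and the sign of the mass.

**Theorem 1.** *Let $(M^n,g)$ be complete, connected and noncompact, with nonempty compact smooth boundary $\Sigma$. Suppose that outside a compact set $M$ consists of finitely many conical or hyperbolic ends. Let $u$ be the proper weak IMCF starting from $\Sigma$.*

*(a) There is $T$ such that $u$ is smooth with $\nabla u\ne0$ on $\{u>T\}$. For $t>T$, the part $\Sigma_t$ of $\{u=t\}$ in each end is a graph $\rho=t/k+f(\theta,t)$ over $N$. Moreover $\ell h\to\mathrm{Id}$ uniformly as $t\to\infty$.*

*(b) In each end with $\operatorname{err}=O(e^{-\tau\rho})$ for some $\tau>0$, there are $\beta>0$ and $f_\infty\in C^0(N)$ such that the induced metrics $g_t$ satisfy*
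$$|f-f_\infty|+|e^{-2t/k}g_t-e^{2f_\infty}\sigma|_\sigma+|\ell h-\mathrm{Id}|\le Ce^{-\beta t}.$$
*In a conical end, $f_\infty$ is constant.*

Here $M$ is the exterior of the initial hypersurface. Nothing is assumed about the shape, topology or mean curvature of $\Sigma$, or about the curvature of $\sigma$. A waiting time is unavoidable, since the flow may jump. In hyperbolic ends $f_\infty$ need not be constant [Ne, HuW].

**Theorem 2.** *Suppose an end in Theorem 1 is a Schwarzschild end of mass $m>0$. Write $\lambda=e^\rho$ and $\lambda'=(1-2m\lambda^{2-n})^{1/2}$. Then there are $\bar\lambda>0$ and $a\in\mathbb R^n$ such that, on $\Sigma_t$,*
$$\lambda=\bar\lambda e^{\frac t{n-1}}+\langle a,\theta\rangle+O(e^{-\frac t{n-1}}),\qquad
\Big|\frac{\lambda}{\lambda'}h-\mathrm{Id}\Big|=O(e^{-\frac t{n-1}}).$$
*The exponent in the second estimate is optimal, even for star-shaped strictly mean convex initial data.*

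Scheuer [Sc2] studied such roundness without rescaling in Euclidean space.

Both theorems rest on a local result. Let $B_r\subset\mathbb R^k$ be the ball of radius $r$. Put $Q_r=B_r\times(-r^2,r^2)$, and let $Z=B_2\times(-2,2)$ with coordinates $(x,z)$.

**Theorem 3 (ε-regularity).** *Given $n$ and $\Lambda$, there are $\varepsilon_0>0$ and $C$ with the following property. Let $g$ be a smooth metric on $Z$ with*
$$(g_{ij})\ge\Lambda^{-1}I,\qquad\|g_{ij}\|_{C^2}\le\Lambda. \tag{1}$$
*Let $u$ be a weak solution on $Z$ with $|\nabla u|\le\Lambda$ and*
$$|u-z|+|\mathcal E[z]|\le\varepsilon\le\varepsilon_0 .$$
*Then $u$ is smooth with $\partial_zu>0$ on $B_{1/2}\times(-\frac15,\frac15)$. For $(x,t)\in Q_{1/2}$ its level sets are graphs $z=t+w(x,t)$, and*
$$\|w\|_{C^{5/2,5/4}(Q_{1/2})}\le C,\qquad |w_t|+|Dw|+|D^2w|\le C\varepsilon^{1/5}.$$

**Theorem 4 (partial regularity).** *Let $u$ be any weak solution on any Riemannian manifold. Let $\mathcal R$ be the open set of points near which $u$ is smooth with $\nabla u\neq0$. Then $\nabla u=0$ almost everywhere outside $\mathcal R$. Consequently $u$ is smooth on a dense open set, and $\mathcal H^{n-1}(\{u=t\}\setminus\mathcal R)=0$ for almost every $t$.*

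Theorem 1(a) covers the ambient manifolds of [HI2, SZ, Ha, HW]. To my knowledge it is new for general cones, for general conformal infinities, and for asymptotically hyperbolic manifolds of dimension $n\ge4$ other than $\mathbb H^n$. So are Theorem 1(b) in this generality and Theorems 2–4.

The earlier proofs restart a smooth flow from a closed star-shaped level set. We instead adapt the small perturbation method of Savin [Sa] and Y. Wang [W]. Their theorems do not apply directly: our operator is singular at $H=0$, and jumps make the graph of the flow multivalued. Lemma 7 handles both difficulties. The idea of deducing partial regularity from a small perturbation theorem comes from [ASS].

### Results used

We use basic facts about viscosity solutions [CIL], the linear parabolic Schauder and Krylov–Safonov estimates [L], and the following.

**(A)** [HI1, Lemma 1.1]. The sets $\{u<t\}$ of a weak solution locally minimize $P(E)-\int_E|\nabla u|$, where $P$ is perimeter. If $|\nabla u|\le\Lambda$, they therefore satisfy
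$$P(E;U)\le P(E';U)+\Lambda\operatorname{vol}(E\triangle E')\quad\text{whenever }E\triangle E'\Subset U. \tag{2}$$

**(B)** [HI1, Theorem 3.1 and Lemma 2.3]. If a complete manifold has a proper subsolution outside a compact set, then every nonempty bounded smooth open set starts a unique proper weak solution. It satisfies $|\nabla u(p)|\le C(n)/r$ if $B_r(p)$ misses the initial set and $r$ is below a radius controlled by $C^2$ bounds for the metric in a chart about $p$. Smooth flows with $H>0$ are weak solutions in the region they foliate.

**(C)** Flat almost-minimizers are regular; see [DS]. There are $\varepsilon_1,\gamma,C>0$, depending only on $n,\Lambda$, with the following property. Suppose (1) and (2) hold in $Z$, and
$$\{z<t-\varepsilon_1\}\subset E\subset\{z<t+\varepsilon_1\}$$
for some $|t|\le3/2$. Then over $B_{3/2}$ the set $E$ agrees almost everywhere with the subgraph of a function of $C^{1,\gamma}$ norm at most $C$. Its weak mean curvature is bounded by $\Lambda$, so elliptic estimates bound the function in $W^{2,q}(B_1)$ for every $q<\infty$.

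## 2. Weak solutions as multivalued graphs

We say that $\psi$ *touches $w$ from above* at $X$ if $\psi\ge w$ near $X$, with equality at $X$. Touching from below is defined similarly. Test functions are smooth.

The next fact is well known; we include a proof.

**Lemma 5.** *Let $u$ be a weak solution and $\nabla\phi(p)\ne0$. If $u-\phi$ has a local minimum at $p$, then $\mathcal E[\phi](p)\le0$. If it has a local maximum there, then $\mathcal E[\phi](p)\ge0$.*

*Proof.* Suppose the first statement fails. After modifying $\phi$ by a constant and a quartic term, we may assume that on a small closed ball $u\ge\phi$, with equality only at $p$, and $\mathcal E[\phi]\ge c>0$. For small $s>0$ put
$$\nu=\frac{\nabla\phi}{|\nabla\phi|},\qquad\zeta_s=(\phi+s-u)_+,\qquad J(s)=\int_{\{\zeta_s>0\}}(|\nabla u|-|\nabla\phi|).$$
Integration by parts, and comparison with $u+\zeta_s$, give
$$\int\zeta_s\operatorname{div}\nu\le J(s)\le\int\zeta_s|\nabla u|.$$
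Hence
$$c\int\zeta_\epsilon\le\int\zeta_\epsilon(|\nabla u|-|\nabla\phi|)=\int_0^\epsilon J(s)\,ds\le C\epsilon\int\zeta_\epsilon,$$
which is false for small $\epsilon$.

For the second statement use $\zeta_s=(u-\phi+s)_+$ and the competitor $u-\zeta_s$. Now $\int\zeta_s|\nabla u|\le-J(s)\le\int\zeta_s\operatorname{div}\nu$, and the same argument applies. ∎

Consider a graph $z=\psi(x)$ with mean curvature $H$ with respect to the upward normal. Set
$$G(D^2\psi,D\psi,\psi,x)=\frac{H}{|dz-d\psi|_g}.$$
Then
$$G(A,p,z,x)=-\operatorname{tr}(\mathcal A(p,z,x)A)+\mathcal B(p,z,x),$$
where $\mathcal A$ is positive definite, and $\mathcal A,\mathcal B$ are smooth functions of $p$, $g$ and $\partial g$. IMCF of graphs is the equation $G\psi_t=1$.

A *pair* consists of an upper semicontinuous function $w^+$ and a lower semicontinuous function $w^-\le w^+$ that agree almost everywhere.

**Lemma 6.** *(a) Assume (1). Let $u$ be continuous on $Z$, with $|u-z|<\varepsilon_1$ and with all sets $\{u<t\}$ satisfying (2). Then there is a pair $f^\pm$ on $Q_1$, increasing in $t$, such that*
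$$u(x,z)<t\iff z<f^-(x,t),\qquad u(x,z)>t\iff z>f^+(x,t). \tag{3}$$
*The functions $f^\pm(\cdot,t)$ are bounded in $C^{1,\gamma}\cap W^{2,q}$ uniformly in $t$. They coincide for all but countably many $t$.*

*(b) Suppose a weak solution satisfies (3) in some coordinates. If $\psi$ touches $f^+$ from above, then $G\psi_t\le1$ at the contact point. If $\psi$ touches $f^-$ from below, then $G\psi_t\ge1$ there.*

*Proof.* (a) Let $f(\cdot,t)$ be the function given by (C). By continuity, $u\le t$ below its graph and $u\ge t$ above it. Thus $f$ is increasing in $t$. The one-sided limits $f^\pm(x,t)=f(x,t\pm)$ satisfy (3) and inherit the bounds. Semicontinuity follows from (3). The two limits differ only at the jump times of the monotone function $\int_{B_1}f(x,t)\,dx$.

(b) Since $u$ is Lipschitz, $f^\pm(x,t')-f^\pm(x,t)\ge c(t'-t)$ for $t'>t$. So $\psi_t>0$ at the contact point, and $z=\psi(x,\phi(x,z))$ locally defines a smooth function $\phi$. It satisfies
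$$\mathcal E[\phi]=|\nabla\phi|\,(G\psi_t-1).$$
In the first case $z\le f^+(x,u(x,z))\le\psi(x,u(x,z))$, so $\phi$ touches $u$ from below. In the second case $\phi$ touches $u$ from above. Apply Lemma 5. ∎

## 3. A small perturbation theorem for pairs

**Lemma 7.** *Let $v_j^\pm$ be pairs on $\mathcal D=\overline{Q_1}$ with $|v_j^\pm|\le1$. Let $L=\partial_t-\operatorname{tr}(aD^2)$, with $a$ constant and positive definite. Assume that for every $K,\epsilon>0$ the following holds for all large $j$:*

> *If $\psi$ touches $v_j^+$ from above (respectively $v_j^-$ from below) at an interior point where $|D\psi|+|D^2\psi|\le K$, then $L\psi\le\epsilon$ (respectively $L\psi\ge-\epsilon$) there.*

*Then, along a subsequence, $v_j^+$ and $v_j^-$ converge locally uniformly in the interior to the same solution of $Lv=0$.*

*Proof.* After a linear change of $x$, which also changes $\mathcal D$, we may assume $a=I$. Pass to a subsequence along which the compact subsets $\{z\le v_j^+\}$ and $\{z\ge v_j^-\}$ of $\mathcal D\times[-1,1]$ converge in Hausdorff distance. The limits are $\{z\le\overline v\}$ and $\{z\ge\underline v\}$, with $\overline v$ upper semicontinuous, $\underline v$ lower semicontinuous and $\underline v\le\overline v$. By the usual stability argument, $\overline v$ is a viscosity subsolution and $\underline v$ a viscosity supersolution of the heat equation. It suffices to show that they are equal in the interior.

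**Claim.** *Let $S$ be a compact subset of the interior on which $\overline v\ge m$, where $|m|\le1$. For $0<\gamma<1$,*
$$|S\cap\{v_j^+<m-2\gamma\}|\to0 .$$

Fix $\delta\in(0,\frac12)$ so small that the closed $4\sqrt\delta$-neighbourhood $S_\delta$ of $S$ lies in the interior. Take $j$ large, depending on $S,\gamma,\delta$. Consider the sup-convolution
$$v(X)=\max_{Y\in\mathcal D}\Big(v_j^+(Y)-\frac{|X-Y|^2}{2\eta}\Big),\qquad X\in\mathbb R^{k+1}.$$
It is semiconvex and at most $1$, and on $\mathcal D$ it decreases to $v_j^+$ as $\eta\downarrow0$. For small $\eta$ it inherits the test inequality on $S_\delta$. We use that inequality with $\epsilon=1$ and a large $K=K(k,\delta)$.

*The contact set.* For $(y,s)\in S$ put
$$p_{y,s}(x,t)=m-\gamma+\delta^{-1}\big(\tfrac12|x-y|^2+s-t\big).$$
By Hausdorff convergence, for $j$ large independently of $(y,s)$, we have $v>p_{y,s}$ somewhere in $\{t\le s+\gamma\delta\}$. In that half-space, $p_{y,s}\le1$ forces $|t-s|\le3\delta$ and $|x-y|^2\le8\delta$. Taking the first time of contact, we find a point $(x,t)$ with
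$$t\le s+\gamma\delta,\qquad v(x,t)=p_{y,s}(x,t),\qquad v\le p_{y,s}\ \text{ up to time }t.$$
Let $\Gamma$ be the set of all points with these three properties for some $(y,s)\in S$. It is compact, and
$$\Gamma\subset S_\delta\cap\{v\ge m-2\gamma\}.$$

At a contact point $y=x-\delta Dv(x,t)$ and $s=W(y,t)$, where
$$W(y,t)=t+\max_{x'}\big(\delta(v(x',t)-m+\gamma)-\tfrac12|x'-y|^2\big)$$
is locally Lipschitz. On each time slice of $\Gamma$ the map $x\mapsto y$ is Lipschitz, because $v(\cdot,t)$ is semiconvex and is touched from above there by paraboloids of fixed opening.

Apply the area formula first to $t\mapsto W(y,t)$ for fixed $y$, and then to $x\mapsto y$ for fixed $t$. Setting $W_t=0$ where it does not exist, we get
$$|S|\le\int_\Gamma|W_t(y,t)|\,|\det(I-\delta D^2v)|\,dx\,dt. \tag{4}$$

*The integrand.* By Alexandrov's theorem, $v$ is twice differentiable at almost every point of $\Gamma$. At such a point the contact condition gives
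$$|Dv|\le3\delta^{-1/2},\qquad I-\delta D^2v\ge0,\qquad 1+\delta v_t\ge0.$$
Taking $x'=x$ in the definition of $W$ shows that $W_t=1+\delta v_t$ whenever $W_t$ exists.

Let $A$ be the matrix obtained from $D^2v$ by raising every eigenvalue below $-(k+1)/\delta$ to that value. There are test functions touching $v$ from above whose spatial Hessian is arbitrarily close to $A$. Hence $v_t\le\operatorname{tr}A+1$. If some eigenvalue had been raised, we would get $v_t\le1-2/\delta<-1/\delta$, which is false. So $v_t-\Delta v\le1$.

By the arithmetic–geometric mean inequality, the integrand in (4) is at most $(1+\frac\delta{k+1})^{k+1}\le e^\delta$. Letting $\eta\downarrow0$ gives
$$|S|\le e^\delta\,|S_\delta\cap\{v_j^+\ge m-2\gamma\}|.$$
Thus the upper limit of the measures in the Claim is at most $|S_\delta|-e^{-\delta}|S|$. This tends to $0$ with $\delta$, and the Claim follows.

*Conclusion.* The symmetric claim holds for $\underline v$ and $v_j^-$. Let $m'<m$, and let $S$ be a compact interior subset of the closed set $\{\underline v\le m'\}\cap\{\overline v\ge m\}$. Choose $4\gamma<m-m'$. Since $v_j^+=v_j^-$ almost everywhere, the two claims give $|S|=0$. Hence $\overline v=\underline v$ almost everywhere.

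A bounded viscosity subsolution of the heat equation satisfies the sub-mean-value inequality on heat balls: take sup-convolutions, mollify, and pass to the limit. Supersolutions satisfy the reverse inequality. The means of $\overline v$ and $\underline v$ agree, so $\overline v\le\underline v$ at every interior point. ∎

**Proposition 8.** *Let $F(A,p,z,x,t)$ be smooth for $|A|,|p|,|z|\le\Lambda^{-1}$ and $(x,t)\in Q_1$. Assume that $F$ and $F_A$ are $\Lambda$-Lipschitz and that $\Lambda^{-1}I\le F_A\le\Lambda I$.*

*Let $w^\pm$ be a pair on $Q_1$. Assume that $\psi_t\le F(D^2\psi,D\psi,\psi,x,t)$ wherever $\psi$ touches $w^+$ from above and the right side is defined. Assume the reverse inequality for touching $w^-$ from below.*

*If $|w^\pm|\le\varepsilon$ and $|F(0,0,0,\cdot)|\le\varepsilon$, with $\varepsilon\le\varepsilon_0(k,\Lambda)$, then on $Q_{1/2}$ the function $w=w^+=w^-$ is a smooth solution of $w_t=F$. It satisfies the estimates in Theorem 3, with $C=C(k,\Lambda)$.*

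*Proof.* Fix $X_0=(x_0,t_0)\in Q_{1/2}$ and write $Q_r(X_0)=X_0+Q_r$. Call a polynomial
$$P=\alpha+b\cdot(x-x_0)+\tfrac12A(x-x_0)\cdot(x-x_0)+c(t-t_0)$$
*compatible* if $c=F(A,b,\alpha,X_0)$.

*Improvement of flatness.* We claim that there are $\eta,r_0\in(0,\frac12)$ and $C$, depending only on $k,\Lambda$, with the following property. Let $r\le r_0$, and let $P$ be compatible with $|A|,|b|,|\alpha|\le(2\Lambda)^{-1}$. If $|w^\pm-P|\le r^{5/2}$ on $\overline{Q_r(X_0)}$, then some compatible $P'$ satisfies
$$|w^\pm-P'|\le(\eta r)^{5/2}\ \text{ on }\overline{Q_{\eta r}(X_0)},\qquad |P'-P|\le Cr^{5/2}\ \text{ on }Q_r(X_0). \tag{5}$$

To choose $\eta$, consider a solution $|v|\le1$ of $v_t=\operatorname{tr}(aD^2v)$ on $Q_1$, with $a$ constant and $\Lambda^{-1}I\le a\le\Lambda I$. Its parabolic second-order Taylor polynomial $T_v$ at the origin satisfies $|T_v|\le C_1$ on $Q_1$ and $|v-T_v|\le C_1\eta^3$ on $Q_\eta$. Fix $\eta$ with $C_1\eta^3\le\frac12\eta^{5/2}$, and let $C=C_1+1$.

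If no $r_0$ works, take counterexamples with $r=r_j\to0$. Omitting the index from the data, put
$$v_j^\pm(y,s)=r^{-5/2}(w^\pm-P)(x_0+ry,t_0+r^2s),\qquad a_j=F_A(A,b,\alpha,X_0).$$
We may assume $a_j\to a$. Suppose $\psi$ touches $v_j^+$ from above with $|D\psi|+|D^2\psi|\le K$. For large $j$ the corresponding test function for $w^+$ is admissible, and
$$c+r^{1/2}\psi_s\le F(A+r^{1/2}D^2\psi,b,\alpha,X_0)+O_K(r)=c+r^{1/2}\operatorname{tr}(a_jD^2\psi)+O_K(r).$$
The reverse inequality holds for $v_j^-$. By Lemma 7, a subsequence of $v_j^\pm$ converges locally uniformly to a solution $v$ of the linear equation.

The polynomial
$$P+r^{5/2}T_v\Big(\frac{x-x_0}r,\frac{t-t_0}{r^2}\Big)$$
becomes compatible after its time coefficient is changed by $o(r^{1/2})$. The result satisfies (5) for large $j$, a contradiction.

*Iteration.* Start from $r_1=(2\varepsilon)^{2/5}$ and $P=F(0,0,0,X_0)(t-t_0)$. By (5), the total change in the coefficients is at most $Cr_1^{1/2}\le C\varepsilon^{1/5}$. For small $\varepsilon_0$ the iteration therefore continues indefinitely. It converges to a compatible polynomial $P_{X_0}$ with coefficients $O(\varepsilon^{1/5})$, and
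$$|w^\pm-P_{X_0}|\le Cr^{5/2}\quad\text{on }Q_r(X_0)$$
for $r\le r_1$. The same bound holds for $r_1\le r\le\frac12$, because $|w^\pm|\le r_1^{5/2}$ and $|P_{X_0}|\le Cr_1^{1/2}r^2$ there.

Since $X_0$ was arbitrary, $w^+=w^-$ on $Q_{1/2}$. The characterization of Hölder spaces by polynomial approximation gives the estimates, and compatibility gives the equation. Smoothness follows from difference quotients and Schauder estimates. ∎

## 4. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* By (A), Lemma 6 applies. Put
$$w^\pm=f^\pm-t,\qquad F(A,p,z,x,t)=\frac1{G(A,p,t+z,x)}-1.$$
We have $|w^\pm|\le\varepsilon$ and
$$G(0,0,z,x)=1+\mathcal E[z]/|\nabla z|=1+O(\varepsilon).$$
So $\frac12\le G\le2$ when $A$ and $p$ are small. By (1) and Lemma 6(b), the hypotheses of Proposition 8 hold, with a constant depending only on $n,\Lambda$ and with $C\varepsilon$ in place of $\varepsilon$.

Thus $f=t+w$ is smooth on $Q_{1/2}$, with $f_t>0$, and the estimates hold. Since $u(x,f(x,t))=t$, the inverse function theorem completes the proof. ∎

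*Proof of Theorem 4.* Let $u$ be differentiable at $p$, with $\nabla u(p)\ne0$. Choose coordinates centred at $p$ in which $u=u(p)+z+o(|(x,z)|)$. For small $r$, Lemma 6(a) applies to $(u(r\,\cdot)-u(p))/r$ and the metric $g_{ij}(r\,\cdot)$.

Undoing the scaling, we find a neighbourhood $U$ of $p$ in which $u$ is described by (3). The pair $f^\pm$ is defined on a product $B\times I$, and $f^\pm(\cdot,t)$ is uniformly bounded in $C^{1,\gamma}\cap W^{2,q}$. Fix $q>k$ and write $f=f^+$.

*Step 1: expansion at almost every point.* We have $D^2f\in L^q(B\times I)$, and $\partial_tf$ is a nonnegative Radon measure. Apply the differentiation theorem for parabolic cylinders. For almost every $X_0=(x_0,t_0)$ there are $A$ and $c\ge0$ with
$$\int_{Q_r(X_0)}|D^2f-A|^q+|\partial_tf-c\,dx\,dt|(Q_r(X_0))=o(r^{k+2}).$$
Fix such a point and set
$$v_r(y,s)=r^{-2}f(x_0+ry,t_0+r^2s)-\tfrac12Ay\cdot y-cs.$$
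Then $\|D^2v_r\|_{L^q(Q_2)}+|\partial_sv_r|(Q_2)\to0$.

Project $v_r(\cdot,s)$ orthogonally in $L^2(B_2)$ onto the affine functions. The coefficients of the projection have total variation $o(1)$ in $s$. By the Sobolev–Poincaré inequality, there are therefore affine functions $l_r(y)$, independent of $s$, with
$$\int_{-4}^4\sup_{B_2}|v_r(\cdot,s)-l_r|^q\,ds\to0.$$
Since $v_r+cs$ is increasing in $s$, comparison with nearby good times gives uniform convergence on $\overline{Q_1}$. The same comparison covers $f^-$. Hence
$$\sup_{\overline{Q_r(X_0)}}|f^\pm-P_r|=o(r^2), \tag{6}$$
where
$$P_r=\alpha_r+b_r\cdot(x-x_0)+\tfrac12A(x-x_0)\cdot(x-x_0)+c(t-t_0).$$
Because $f(\cdot,t_0)$ is $C^1$, we have $\alpha_r\to f(X_0)$ and $b_r\to Df(X_0)$.

*Step 2: the equation at $X_0$.* Let $G_0=G(A,Df(X_0),f(X_0),x_0)$. For $\delta>0$ and small $r$, (6) shows that
$$f^+-P_r-\delta\big(|x-x_0|^2+r^{-2}(t-t_0)^2\big)$$
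has an interior maximum in $Q_r(X_0)$. Apply Lemma 6(b), and let $r\to0$ and then $\delta\to0$. This gives $cG_0\le1$. Using $f^-$ gives $cG_0\ge1$. So $G_0>0$ and $c=1/G_0$.

*Step 3: regularity.* The pair $r^{-2}(f^\pm-P_r)(x_0+ry,t_0+r^2s)$ satisfies the test inequalities for
$$F_r(A',p',z,y,s)=\frac1{G(A+A',\,DP_r+rp',\,P_r+r^2z,\,x_0+ry)}-c.$$
For small $r$, these operators satisfy the structure conditions of Proposition 8 with a constant independent of $r$. Both the pair and $F_r(0,0,0,\cdot)$ tend to zero uniformly. Hence $f^+=f^-$ is smooth near $X_0$, with $f_t>0$, and $(x_0,f(X_0))\in\mathcal R$.

It follows that $\mathcal H^k(U\cap\{u=t\}\setminus\mathcal R)=0$ for almost every $t$. By the coarea formula, $\int_{U\setminus\mathcal R}|\nabla u|=0$. Countably many such sets $U$ cover all points where $\nabla u$ exists and is nonzero. So $\nabla u=0$ almost everywhere outside $\mathcal R$.

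In particular $u$ is locally constant outside $\overline{\mathcal R}$, so it is smooth on a dense open set. The last assertion follows from the coarea formula. ∎

## 5. A Liouville theorem

In this section $\mathbb R\times N$ carries the model metric $\ell^2\hat g$. If $\mu=0$, then $N$ is closed and connected. If $\mu=1$, then $N$ is Euclidean $\mathbb R^k$, so the model is $\mathbb H^n$.

**Lemma 9.** *Let $w$ be bounded and Lipschitz with respect to $\hat g$. If $u=k\rho+w$ satisfies the conclusion of Lemma 5, then $w$ is constant.*

*Proof.* Put $D_a=[a,\infty)\times N$ if $\mu=0$, and $D_a=[a,\infty)\times\overline{B_{e^{-a}}}$ if $\mu=1$. We show that for each $\omega>0$ there is $\delta>0$, independent of $a$, such that
$$\operatorname{osc}_{D_a}w\ge\omega\quad\Longrightarrow\quad\operatorname{osc}_{D_{a+1}}w\le\operatorname{osc}_{D_a}w-\delta. \tag{7}$$
This suffices, since $w$ is bounded and the sets $D_a$ exhaust the model as $a\to-\infty$.

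Translation in $\rho$, combined with a dilation of $\mathbb R^k$ if $\mu=1$, preserves $\hat g$ and the equation. So we may take $a=0$.

*A barrier.* For $\chi$ with small first and second derivatives, linearization gives
$$\ell\,\mathcal E[k\rho+\chi]=k^{-1}e^{-2\mu\rho}\Delta_\sigma\chi-\chi_\rho+O(|\hat\nabla\chi|^2+|\hat\nabla^2\chi|^2), \tag{8}$$
uniformly on the model.

Fix $\theta_0\in N$, taking the origin if $\mu=1$. Choose a nonzero smooth function $0\le\xi_0\le1$ supported within distance $\min\{\frac12,\omega/(4\operatorname{Lip}w)\}$ of $\theta_0$. Solve
$$\xi_\rho=k^{-1}e^{-2\mu\rho}\Delta_\sigma\xi\ \text{ on }D_0,\qquad\xi(0,\cdot)=\xi_0,$$
with zero lateral boundary values if $\mu=1$. There are $c,\beta,C>0$ with
$$\xi\ge2c\ \text{ on }D_1,\qquad|\hat\nabla\xi|^2+|\hat\nabla^2\xi|^2\le Ce^{-\beta\rho}.$$
For $\mu=0$, this follows from positivity and exponential convergence of $\xi$ to its mean. For $\mu=1$, the function $\xi$ solves the heat equation in the bounded time variable $(1-e^{-2\rho})/(2k)$, and $\beta=2$ works.

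Let $\psi=\xi-c(1-e^{-\beta\rho})$. By (8),
$$\ell\,\mathcal E[k\rho\pm\epsilon\psi]=\big(\pm\epsilon c\beta+O(\epsilon^2)\big)e^{-\beta\rho}.$$
Fix $\epsilon\le\omega/4$ so small that $\pm\mathcal E[k\rho\pm\epsilon\psi]>0$.

*Comparison.* Let $m_-$ and $m_+$ be the infimum and supremum of $w$ on $D_0$. Suppose first that $w(0,\theta_0)\ge\frac12(m_-+m_+)$. Then $w\ge m_-+\epsilon\psi$ on $\partial D_0$.

For $0<\eta<1$, the function $\phi=(1-\eta)(k\rho+\epsilon\psi)$ satisfies $\mathcal E[\phi]>0$, and $u-\phi\to\infty$ as $\rho\to\infty$. So $u-\phi$ attains its minimum over $D_0$ on $\partial D_0$, where it is at least $m_--C\eta$. Letting $\eta\to0$ gives $w\ge m_-+\epsilon\psi$ on $D_0$. Thus $w\ge m_-+\epsilon c$ on $D_1$.

In the other case, comparison with $(1+\eta)(k\rho-\epsilon\psi)$ gives $w\le m_+-\epsilon c$ on $D_1$. This proves (7). ∎

## 6. Proof of Theorem 1

**Step 1: existence and barriers.** In each end, the mean curvature of the slices $\{\rho\}\times N$ satisfies
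$$\big|H/|\nabla\rho|-k\big|<b(\rho)$$
for a smooth positive function $b\to0$. When $\operatorname{err}=O(e^{-\tau\rho})$, we take $b=Ce^{-\tau\rho}$. For $\Phi'>0$ we have $\mathcal E[\Phi(\rho)]=H-\Phi'|\nabla\rho|$. So $(k-1)\rho$ is a proper subsolution near infinity.

Join two copies of $M$ by a collar $\Sigma\times[0,1]$, extend the metric smoothly, and take the collar as initial set. Then (B) gives the solution $u$, and $|\nabla u|\le C/\ell$ far out. From now on we work in one end. The function $w=u-k\rho$ has bounded gradient with respect to $\hat g$.

For large $a$ and all $\rho\ge a$,
$$\min_{\{\rho=a\}}w-\int_a^\rho b\ \le\ w\ \le\ \max_{\{\rho=a\}}w+\int_a^\rho b. \tag{9}$$
To prove the upper bound, fix $R>a$. Choose $\Phi$ on $[a,R+1)$ with $\Phi'\ge k+b$, with equality on $[a,R]$, and with $\Phi\to\infty$ at $R+1$. By Lemma 5, $u-\Phi$ attains its maximum at $\rho=a$.

For the lower bound, choose a bounded $\Phi$ on $[a,\infty)$ with $0<\Phi'\le k-b$ and equality on $[a,R]$. Since $u$ is proper, $u-\Phi$ attains its minimum. By Lemma 5 it does so at $\rho=a$.

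If $\operatorname{err}=O(e^{-\tau\rho})$, then (9) shows that $w$ is bounded. In any conical end, the gradient bound controls the oscillation of $w$ on each slice. In all cases,
$$|w(p)-w(p')|\le C+\Big|\int_{\rho(p)}^{\rho(p')}b\,\Big|. \tag{10}$$

**Step 2: smoothness.** Let $p_j=(\rho_j,\theta_j)$ with $\rho_j\to\infty$. Translate $\rho$ by $\rho_j$. If $\mu=1$, also use the coordinates $\theta=\exp_{\theta_j}(e^{-\rho_j}x)$. The metrics $\ell(\rho_j)^{-2}g$ then converge in $C^2_{\rm loc}$ to a model of Section 5. Constant rescaling of the metric preserves weak solutions.

A subsequence of $w-w(p_j)$ converges locally uniformly to a Lipschitz function, which is bounded by (10). The inequalities of Lemma 5 pass to the limit. By Lemma 9 the limit is zero.

Around a point $p=(\rho_p,\theta_p)$ use the chart $Z_p\cong Z$ given by
$$z=k(\rho-\rho_p),\qquad\theta=\exp_{\theta_p}(c\,e^{-\mu\rho_p}x),$$
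where $c>0$ is small and fixed. The metric $\ell(\rho_p)^{-2}g$ satisfies (1), and the gradient of $u$ is bounded in this metric, both uniformly in $p$. We have just shown that
$$\varepsilon(p):=\operatorname{osc}_{Z_p}w+\sup_{Z_p}b\longrightarrow0\qquad\text{as }\rho_p\to\infty.$$
Theorem 3 therefore applies to $u-u(p)$. So far out $u$ is smooth with $\partial_\rho u>0$, and its level sets are graphs $\rho=t/k+f(\theta,t)$. On these graphs $f=-w/k$. With $D$ now denoting the connection of $\sigma$, at the point $p$ we have
$$|f_t|+e^{-\mu\rho}|Df|+e^{-2\mu\rho}|D^2f|\le C\varepsilon(p)^{1/5}. \tag{11}$$
Consequently
$$|\ell h-\mathrm{Id}|+|e^{-2\rho}g_t-\sigma|_\sigma\le C\big(\varepsilon(p)^{1/5}+\operatorname{err}\big). \tag{12}$$
This proves (a).

**Step 3: the rate.** Assume $\operatorname{err}=O(e^{-\tau\rho})$, where we may take $\tau\le1$. Then $f$ is bounded. We will show that $\varepsilon(p)$ decays exponentially.

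In a warped product $e^{2\rho}(V(\rho)^{-2}d\rho^2+\sigma)$, the standard graph equation (see [LW]) reads
$$\frac1k+f_t=\frac{1+V^{-2}|Df|^2}{k-V^{-2}\tilde\sigma^{ij}\big(f_{ij}-\frac{V'}Vf_if_j\big)},\qquad
\tilde\sigma^{ij}=\sigma^{ij}-\frac{f^if^j}{V^2+|Df|^2}. \tag{13}$$
The model $\ell^2\hat g$ has $V=e^{\mu\rho}$. By (11), replacing it with $g$ produces an error $O(e^{-\tau t/k})$. Hence
$$f_t=e^{-2\mu t/k}\big(a^{ij}f_{ij}+B^if_i\big)+O(e^{-\tau t/k}),\qquad|B|\le C|Df|, \tag{14}$$
where the coefficients are smooth and $a^{ij}$ is uniformly elliptic with respect to $\sigma$.

*Conical ends.* Here $B$ is bounded. On $N\times[t,t+1]$, the function $f$ differs by $O(e^{-\tau t/k})$ from the solution of the homogeneous linear equation with the same initial values. Since $N$ is closed and connected, the Harnack inequality gives a fixed $c>0$ with
$$\operatorname{osc}_Nf(\cdot,t+1)\le(1-c)\operatorname{osc}_Nf(\cdot,t)+Ce^{-\tau t/k}.$$
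So $\operatorname{osc}_Nf(\cdot,t)$ decays exponentially. By the maximum principle, so does the oscillation on $N\times[t,t+5]$, and hence so does $\varepsilon(p)$.

*Hyperbolic ends.* Put $s=-e^{-2t/k}$. In normal coordinates of $\sigma$, (14) gives
$$|f_s-\tfrac k2a^{ij}\partial_i\partial_jf|\le C\big(|Df|^2+|s|^{\tau/2-1}\big).$$
Fix $(\theta_0,s_0)$ with $|s_0|$ small. Consider the backward parabolic cylinder at this point of radius $R=|s_0|^{1/2-\tau/4}$. On it $R^2|s|^{\tau/2-1}\le1$. After rescaling the cylinder to unit size, the right side is therefore at most $C(|Df|^2+1)$.

The Krylov–Safonov Hölder estimate applies to the bounded function $f$. (The quadratic term is absorbed as usual, by applying the weak Harnack inequality to $1-e^{-K(f-\inf f)}$ and $1-e^{-K(\sup f-f)}$ with $K$ large.) Thus, for some $\alpha>0$ and any fixed $C_0$, the oscillation of $f$ on the backward cylinder of radius $C_0|s_0|^{1/2}$ is at most
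$$C\big(|s_0|^{1/2}/R\big)^\alpha=C|s_0|^{\alpha\tau/4}.$$
In the variables $(\theta,s)$, each chart $Z_p$ lies in such a cylinder, with $|s_0|$ comparable to $e^{-2\rho_p}$. So $\varepsilon(p)$ decays exponentially here too.

In both cases (11) shows that $f_t$ decays exponentially. Hence $f$ converges uniformly and exponentially fast to a continuous function $f_\infty$, which is constant in a conical end. Together with (12), this proves (b). ∎

## 7. Proof of Theorem 2

Now $N=\mathbb S^k$, and (13) holds exactly with $V=\lambda'=1+O(e^{-t/k})$. Thus
$$f_t=k^{-2}\Delta f+R,\qquad|R|\le\epsilon(t)(|Df|+|D^2f|), \tag{15}$$
where
$$\epsilon(t)=C\sup_{\Sigma_t}\big(|Df|+|D^2f|+|V-1|\big).$$
By Section 6, $\epsilon(t)$ decays exponentially.

**The rate.** Write $\|\cdot\|$ for the $L^2(\mathbb S^k)$ norm. We have $\|D^2f\|\le\|\Delta f\|$ and $k\|Df\|^2\le\|\Delta f\|^2$. So $\|R\|\le2\epsilon\|\Delta f\|$, and for large $t$
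$$\frac d{dt}\|Df\|^2\le-(2k^{-2}-4\epsilon)\|\Delta f\|^2\le-\Big(\frac2k-4k\epsilon\Big)\|Df\|^2 .$$
Since $\epsilon$ is integrable,
$$\|Df\|^2+\int_t^\infty\|\Delta f\|^2\le Ce^{-2t/k}.$$
The time derivative of the mean of $f$ is bounded by $C\|\Delta f\|$. Hence $\|f-f_\infty\|\le Ce^{-t/k}$.

By (13) and Theorem 3, $f-f_\infty$ solves a homogeneous, uniformly parabolic linear equation with uniformly Hölder coefficients. Interior estimates give $\|f-f_\infty\|_{C^2}\le Ce^{-t/k}$. Therefore $R=O(e^{-2t/k})$.

The first three distinct eigenvalues of $-k^{-2}\Delta$ are $0$, $1/k$ and $2(k+1)/k^2>2/k$. Decomposing (15) into constants, first harmonics and their complement, and applying Duhamel's formula, we get
$$f=f_\infty+e^{-t/k}\langle a_0,\theta\rangle+O(e^{-2t/k})$$
for some $a_0\in\mathbb R^n$. Exponentiating gives the expansion of $\lambda$, with $\bar\lambda=e^{f_\infty}$ and $a=\bar\lambda a_0$.

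The formula for the second fundamental form of a radial graph gives
$$\frac\lambda{\lambda'}h-\mathrm{Id}=-D^2f+O(e^{-2t/k})=O(e^{-t/k}). \tag{16}$$

**Optimality.** Suppose $a_0\ne0$. Integrating the trace of (16) against $\langle a_0,\theta\rangle$ shows that the supremum of $|\frac\lambda{\lambda'}h-\mathrm{Id}|$ is at least $ce^{-t/k}$ for large $t$. So it remains to find an example with $a_0\ne0$.

Take $\Sigma=\{\rho=\rho_1+\delta\theta_1\}$, where $\theta_1$ is a coordinate function on $\mathbb S^k$. Choose $\rho_1$ large and then $\delta>0$ small. This hypersurface is star-shaped and strictly mean convex. By [LW] and (B), its weak flow is the classical flow.

Comparison with coordinate spheres gives $|f-\rho_1|\le\delta$. The gradient bound in (B) is an interior estimate, so (11) holds for $t\ge5$ with constants independent of $\rho_1$ and $\delta$. We may therefore arrange that $\epsilon(t)\le1/(6k^2)$ for $t\ge5$.

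The linearization of (13) at $f\equiv\rho_1$ is $\dot f_t=k^{-2}V^{-2}\Delta\dot f$. By smooth dependence on initial data,
$$f(\cdot,5)=\rho_1+c\delta\theta_1+O(\delta^2)\quad\text{in }C^1,\qquad c>0.$$
Let $f_1$ and $f_\perp$ be the projections of $f$ onto the spherical harmonics of degree one and of degree at least two. Put $I=\|Df_1\|^2-\|Df_\perp\|^2$. Then $I(5)>0$ for small $\delta$.

We have $\|\Delta f_1\|^2=k\|Df_1\|^2$ and $\|\Delta f_\perp\|^2\ge2(k+1)\|Df_\perp\|^2$. For $t\ge5$, (15) gives
$$I'\ge-(2k^{-2}+4\epsilon)\|\Delta f_1\|^2+(2k^{-2}-4\epsilon)\|\Delta f_\perp\|^2\ge-\Big(\frac2k+4k\epsilon\Big)I .$$
Thus $\|Df_1\|^2\ge I\ge ce^{-2t/k}$ for some $c>0$, and so $a_0\ne0$. ∎
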